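\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\FI}{\mathbf{FI}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\co}{\operatorname{H}}
\newcommand{\cofi}[1]{\co_{#1}^{\FI}}
\newcommand{\locoh}[1]{\co_{\mathfrak{m}}^{#1}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Onset of regularity for $\FI$-modules\\ via the Koszul complex}
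\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bahran's range for the onset of regularity of an
$\FI$-module, in the stronger form that he conjectured for all coefficient
rings.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a commutative ring $\kk$. By an $\FI$-module we mean a functor from the
category $\FI$ of finite sets and injections to $\kk$-modules. The value of an
$\FI$-module $W$ on a set $A$ is denoted $W_A$, and its value on
$[n]:=\{1,\dots,n\}$ is denoted $W_n$. Its degree is
\[
 \deg(W):=\sup\bigl(\{-1\}\cup\{n : W_n\neq 0\}\bigr).
\]

\paragraph{$\FI$-homology and regularity.}
Let $\cofi{0}(V)$ be the quotient of $V$ obtained by dividing each $V_A$ by
the images of the $V_B$ with $B\subsetneq A$. The left derived functors of
$\cofi{0}$ are written $\cofi{a}$, and we put
\[
 t_a(V):=\deg \cofi{a}(V), \qquad
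 \reg(V):=\sup\{t_a(V)-a : a\geq 1\}.
\]
One calls $V$ \textbf{presented in finite degrees} when
$t_0(V),t_1(V)<\infty$, and \textbf{$\cofi{0}$-acyclic} when $\cofi{a}(V)=0$
for all $a\geq 1$.

\paragraph{Torsion and local cohomology.}
The elements of $V$ that are sent to zero by some injection form a submodule
$\locoh{0}(V)$. The right derived functors $\locoh{j}$ of $\locoh{0}$ are the
\textbf{local cohomology} functors, and we put
\[
 h^j(V):=\deg\locoh{j}(V).
\]
Nagpal, Sam and Snowden showed that these numbers determine the regularity.

\begin{thm}[{\cite[Theorem 1.1, Remark 1.3]{nss}}]\label{nss}
If $V$ is presented in finite degrees and is not $\cofi{0}$-acyclic, then
\[
 \reg(V)=\max\{h^j(V)+j : h^j(V)\geq 0\}<\infty,
\]
and $t_a(V)-a=\reg(V)$ for all sufficiently large $a$.
\end{thm}

\paragraph{Critical indices.}
Let us call $j$ \textbf{critical} for $V$ if $h^j(V)\geq 0$ and
$h^j(V)+j=\reg(V)$. Bahran writes $\crit(V)$ for the least critical $j$, and
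uses it to say how large $a$ must be.

\begin{thm}[{\cite[Theorem A]{bahran}}]\label{bahran}
Let $V$ be as in Theorem \ref{nss} and $\gamma:=\crit(V)$. The equality
$t_a(V)-a=\reg(V)$ holds for all $a\geq\max\{1,\,2h^\gamma(V)-\gamma\}$. If
$2$ is invertible in $\kk$, it holds for all
$a\geq\max\{1,\,h^\gamma(V)-\gamma\}$.
\end{thm}

He conjectures at the end of the introduction of \cite{bahran} that the second
range is valid for every $\kk$. Our main result confirms this, and allows any
critical index in place of the least one. Its proof uses neither of the two
theorems above, and recovers both.

\begin{thmx}\label{main}
Over any commutative ring $\kk$, let $V$ be an $\FI$-module that is presented
in finite degrees and is not $\cofi{0}$-acyclic. Then
\[
 \reg(V)=\max\{h^j(V)+j : h^j(V)\geq 0\}<\infty,
\]
and for every critical $j$ we have $t_a(V)-a=\reg(V)$ as soon as
\[
 a\geq\max\{1,\,h^j(V)-j\}.
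\]
\end{thmx}

Since $h^j(V)-j=\reg(V)-2j$ for critical $j$, the largest critical index gives
the best range. Example \ref{sharp} shows that this range cannot be improved
in general.

\begin{corx}\label{cor}
For $V$ as in Theorem \ref{main} and $\gamma:=\crit(V)$, the equality
$t_a(V)-a=\reg(V)$ holds for all $a\geq\max\{1,\,h^\gamma(V)-\gamma\}$. In
particular Theorem \ref{bahran} holds, and so does the conjecture of
\emph{\cite{bahran}}.
\end{corx}

\begin{proof}
Take $j=\gamma$. As $h^\gamma(V)\geq 0$, we have
$h^\gamma(V)-\gamma\leq 2h^\gamma(V)-\gamma$, so both ranges of Theorem
\ref{bahran} are covered.
\end{proof}

\paragraph{Relationship with previous literature.}
The difficulty in all of these statements is to show that
$\cofi{a}(V)_{a+\reg(V)}$ is nonzero. In \cite{nss} this is done for large $a$
with an invariant $\nu$ of symmetric group representations, built from a
``good ideal'' of $\kk\sym{2}$ or $\kk\sym{3}$. Such an ideal is required to be
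idempotent, so that being annihilated by it passes to extensions, and the
construction needs $2$ or $3$ to be inverted. Bahran starts from that
asymptotic result, follows $\nu$ through Gan's long exact sequence for the
shift functor \cite{gan}, and reaches a general ring by localization. The case
of $\sym{3}$ is responsible for his factor of $2$.

We take two ideas from this work. The first is to replace $V$ by a complex
whose cohomology is the local cohomology of $V$, as in \cite{li-ramos,nss}.
The resulting upper bound on the regularity is due to Li and Ramos
\cite[Theorem F]{li-ramos}. The second is to test classes with a product
$\prod(1+\tau_i)$ over disjoint transpositions $\tau_i$. The element
$1+(1\;2)$ generates the good ideal of \cite[Proposition 3.1]{nss}, and Lemma
\ref{pi} below is a form of the calculation in \cite[Proposition 3.6]{nss},
which was in turn motivated by Church and Ellenberg's use of
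$\prod(1-\tau_i)$ in \cite{ce}.

Our contribution is to filter the Koszul complex by the size of subsets and to
apply this product to \emph{cochains}. It maps the whole complex into one step
of the filtration, so there is no extension problem and nothing has to be
idempotent. Good ideals, the invariant $\nu$, the shift sequence and
localization all drop out. The proof of Theorem \ref{main} rests on two
standard results, Theorems \ref{koszul} and \ref{structure}, both of which the
earlier proof also relies on.

\section{The Koszul complex and the operator \texorpdfstring{$\pi_h$}{pi}}

Fix $n\geq 0$. For a finite set $B$, let $\det(B)$ be the top exterior power
of the free abelian group on $B$. The \textbf{Koszul complex} of an
$\FI$-module $W$ at $[n]$ is
\[
 K_n(W):=\bigoplus_{A\subseteq[n]} W_A\otimes_{\zz}\det([n]\setminus A),
\]
with the summand of $A$ placed in cohomological degree $|A|$. Its differential
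is
\[
 \partial(x\otimes s_1\wedge\dots\wedge s_p)
 :=\sum_{i=1}^{p}(-1)^i\,x^{(i)}\otimes
 s_1\wedge\dots\wedge\widehat{s_i}\wedge\dots\wedge s_p\,,
\]
where $x^{(i)}$ is the image of $x\in W_A$ in $W_{A\cup\{s_i\}}$. A permutation
$\sigma\in\sym{n}$ carries the summand of $A$ to the summand of $\sigma(A)$,
acting on the two factors through its restrictions to $A$ and to
$[n]\setminus A$. This action commutes with $\partial$.

\begin{thm}[{\cite[Theorem 1]{gan-li}, \cite[Proposition 5.10]{ce}}]
\label{koszul}
For every $\FI$-module $W$ and all $a,n\geq 0$, we have
$\cofi{a}(W)_n\cong\co^{n-a}(K_n(W))$.
\end{thm}

Now let $(C,d)$ be a bounded cochain complex of $\FI$-modules. We write
$K_n(C)$ for the total complex, so that
\[
 K_n(C)^q=\bigoplus_{A\subseteq[n]} C^{\,q-|A|}_A\otimes\det([n]\setminus A),
\]
with differential $\partial+(-1)^{|A|}d$ on the summand of $A$. The summands
with $|A|\geq m$ form an $\sym{n}$-stable subcomplex $F^m$, giving a filtration
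\[
 K_n(C)=F^0\supseteq F^1\supseteq\dots\supseteq F^{n+1}=0.
\]
Since $\partial$ raises $|A|$, it vanishes on $F^m/F^{m+1}$. Therefore, as
$\sym{n}$-modules,
\begin{equation}\label{graded}
 \co^q(F^m/F^{m+1})=
 \bigoplus_{A\subseteq[n],\ |A|=m}\co^{q-m}(C)_A\otimes\det([n]\setminus A).
\end{equation}

\begin{defn}
For $0\leq h\leq n/2$, let $\tau_i$ be the transposition $(i\;\;h+i)$ for
$1\leq i\leq h$, and set
\[
 \pi_h:=(1+\tau_1)\cdots(1+\tau_h)\in\zz\sym{n}.
\]
The factors commute, and $\pi_0=1$.
\end{defn}

\begin{lem}\label{pi}
Let $C$ be a bounded cochain complex of $\FI$-modules, and let
$0\leq h\leq n/2$.
\begin{enumerate}
\item[(1)] $\pi_h$ maps $K_n(C)$ into $F^h$.
\item[(2)] If $\co^j(C)_h\neq 0$, then $\pi_h$ does not annihilate
$\co^{h+j}(F^h/F^{h+1})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $F^h$ is $\sym{n}$-stable, it suffices to show that $\pi_h$ kills the
summand of every $A$ with $|A|<h$. Such an $A$ misses one of the $h$ disjoint
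pairs $\{i,h+i\}$. The corresponding $\tau_i$ restricts to the identity of $A$
and to a transposition of $[n]\setminus A$, so it acts on the summand by $-1$.
Thus $1+\tau_i$ kills the summand, and so does $\pi_h$.

(2) In \eqref{graded} with $m=h$ and $q=h+j$, choose $y\neq 0$ in the summand
of $A=[h]$. Expand $\pi_h$ as a sum of $2^h$ permutations. Among them, only
the identity carries $[h]$ to itself. Hence the component of $\pi_h y$ in the
summand of $[h]$ is $y$.
\end{proof}

\section{\texorpdfstring{$\FI$}{FI}-modules}

\paragraph{A complex computing local cohomology.}
An $\FI$-module is \textbf{induced} if it has the form
$A\mapsto\bigoplus_{B\subseteq A}M_B$ for a functor $M$ on finite sets and
bijections. It is \textbf{semi-induced} if it has a finite filtration with
induced quotients. Induced modules, and hence semi-induced ones, are
$\cofi{0}$-acyclic \cite[Lemma 2.3]{ce}. The following result builds on work
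of Nagpal \cite{nagpal} and of Li and Ramos \cite{li-ramos}. It is stated over
$\zz$, and we may assume $\kk=\zz$ because forgetting the $\kk$-module
structure changes neither $t_a$ nor $h^j$.\footnote{For $t_a$ this follows
from Theorem \ref{koszul}. For $h^j$, fix $A$ and let $P_r$ be the quotient of
$\zz[\Hom_{\FI}(A,-)]$ by its part in degrees $\geq r$. Then
$\locoh{0}(V)_A=\varinjlim_r\Hom(\kk\otimes P_r,V)$, and so
$\locoh{j}(V)_A=\varinjlim_r\Ext^j(\kk\otimes P_r,V)$. The values of $P_r$ are
free abelian, so a projective resolution of $P_r$ stays exact after tensoring
with $\kk$. These $\Ext$ groups can therefore be computed over $\zz$.}

\begin{thm}[{\cite[Theorem 2.10]{cmnr}}]\label{structure}
For $V$ presented in finite degrees, there is a complex of $\FI$-modules
\[
 I:\quad 0\to I^0\to I^1\to\dots\to I^N\to 0
\]
such that $I^0=V$, each $I^j$ with $j\geq 1$ is semi-induced, and $I_n$ is
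exact for all large $n$. Any such complex satisfies
$\co^j(I)\cong\locoh{j}(V)$ for all $j$.
\end{thm}

\subsection{Explicit bounds}

\begin{prop}\label{bounds}
Let $C$ be a bounded cochain complex of $\FI$-modules, and let $\rho$ be an
integer such that $\co^j(C)_m=0$ whenever $m+j>\rho$.
\begin{enumerate}
\item[(1)] $\co^q(K_n(C))=0$ for all $q>\rho$ and all $n$.
\item[(2)] If $\co^j(C)_h\neq 0$ and $h+j=\rho$, then
$\co^\rho(K_n(C))\neq 0$ for all $n\geq 2h$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{graded}, no $F^m/F^{m+1}$ has cohomology in degrees $>\rho$. By
descending induction on $m$, neither does any $F^m$. The case $m=0$ is (1).

For (2), the vanishing of $\co^{\rho+1}(F^{h+1})$ shows that the
$\sym{n}$-equivariant map
\[
 \co^\rho(F^h)\longrightarrow\co^\rho(F^h/F^{h+1})
\]
is surjective. By Lemma \ref{pi}(2), $\pi_h$ does not annihilate the target,
so it does not annihilate $\co^\rho(F^h)$. By Lemma \ref{pi}(1), the action of
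$\pi_h$ on $F^h$ is a composite of chain maps
\[
 F^h\hookrightarrow K_n(C)\xrightarrow{\ \pi_h\ }F^h.
\]
A nonzero map thus factors through $\co^\rho(K_n(C))$.
\end{proof}

\begin{proof}[Proof of \textbf{Theorem \ref{main}}]
Choose $I$ as in Theorem \ref{structure}. For $j\geq 1$ the module $I^j$ is
$\cofi{0}$-acyclic, so by Theorem \ref{koszul} it contributes to $K_n(I)$ a
column with cohomology only in total degree $n+j$. These finitely many columns
therefore make up a subcomplex with no cohomology in degrees $\leq n$. The
quotient by this subcomplex is $K_n(V)$, so the long exact sequence and
Theorem \ref{koszul} give
\begin{equation}\label{compare}
 \cofi{a}(V)_n\cong\co^{n-a}(K_n(I))\qquad\text{for all } a\geq 1.
\end{equation}

Some $\locoh{j}(V)$ is nonzero. Otherwise Proposition \ref{bounds}(1) would
apply to $I$ with every $\rho$, and \eqref{compare} would make $V$
$\cofi{0}$-acyclic. As $I$ is bounded and $I_n$ is exact for large $n$,
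\[
 \rho:=\max\{h^j(V)+j : h^j(V)\geq 0\}
\]
is a nonnegative integer, and $I$ satisfies the hypothesis of Proposition
\ref{bounds} for this $\rho$. Part (1) of that proposition and
\eqref{compare} give $t_a(V)\leq a+\rho$ for all $a\geq 1$.

Now let $j$ attain the maximum, put $h:=h^j(V)$, and let
$a\geq\max\{1,h-j\}$. Then $\co^j(I)_h\neq 0$, and $n:=a+\rho=a+h+j$ is at
least $2h$. Part (2) and \eqref{compare} give $\cofi{a}(V)_{a+\rho}\neq 0$.
Hence $t_a(V)-a=\rho$ for all such $a$, and $\reg(V)=\rho$.
\end{proof}

\subsection{Sharpness}

The following example is not needed for anything above.

\begin{ex}\label{sharp}
Given $h\geq 1$ and $j\geq 0$, we construct $V$ over $\qq$ whose only critical
index is $j$, with $h^j(V)=h$ and $t_a(V)-a<\reg(V)$ for $1\leq a<h-j$.

Put $W_A:=\qq\otimes\det(A)$ if $|A|\in\{h-1,h\}$, and $W_A:=0$ otherwise.
Bijections act in the natural way. An injection $f\colon A\to B$ with
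$|A|=h-1$ and $B=f(A)\sqcup\{b\}$ acts by $\omega\mapsto f(\omega)\wedge b$.
The wedge product identifies each nonzero summand of $K_n(W)$ with
$\qq\otimes\det([n])$. Up to sign, $\partial$ then becomes the operator $U$
sending a subset of $[n]$ to the formal sum of its supersets with one more
element. Let $D$ be the transpose of $U$. On the span of the $h$-element
subsets we have the classical relation $UD=DU+(2h-n)$, so $UD$ is positive
definite there if $n<2h$. In that case $U$ maps onto this span, and Theorem
\ref{koszul} gives
\[
 \cofi{a}(W)_{a+h}=0\qquad\text{for } 1\leq a<h.
\]

Finitely generated $\FI$-modules over $\qq$ are noetherian \cite{cef}, so
there is an exact sequence
\[
 0\to V\to P_{j-1}\to\dots\to P_0\to W\to 0
\]
of finitely generated modules with each $P_i$ induced (take $V=W$ if $j=0$).
Deleting $W$ leaves a complex as in Theorem \ref{structure}. So
$\locoh{j}(V)\cong W$, and all other local cohomology of $V$ vanishes. Also
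$\cofi{a}(V)\cong\cofi{a+j}(W)$ for $a\geq 1$. By Proposition \ref{bounds}(2)
for $C=W$, this is nonzero for large $a$, so Theorem \ref{main} applies to $V$
and gives $\reg(V)=h+j$. Finally,
$\cofi{a}(V)_{a+h+j}\cong\cofi{a+j}(W)_{a+j+h}=0$ for $1\leq a<h-j$.
\end{ex}

\end{document}
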